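\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bV}{\mathbf{V}}

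\begin{document}

\title{Sharp exponents for spans in sets with small doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a finite subset of an abelian group with $|A+A|\leq K|A|$, and let $\eta\in(0,1]$. We find a set $\cL$ with
\[
|A\cap\Span(\cL)|\geq K^{-(1+\eta)}|A|
\]
and
\[
|\cL|\leq(1+\eta)\log_2|A|+O_\eta(\log 3K\,(\log\log 3K)^{1+\eta}).
\]
We also show that none of the three occurrences of $1+\eta$ can be replaced by a constant smaller than $1$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $A$ is a finite non-empty subset of an abelian group $G$. For a finite $\cL\subset G$ we put
\[
\Span(\cL):=\Big\{\sum_{x\in\cL}\sigma_xx:\sigma\in\{-1,0,1\}^{\cL}\Big\}.
\]
A set is \emph{dissociated} if its subset sums are distinct, and $\dim A$ denotes the size of the largest dissociated subset of $A$. The span of such a subset contains $A$. Our question is how much of a set with small doubling can be captured by the span of a few elements, and our starting point is the following result from \cite{San}.

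\begin{theorem}[Sanders]\label{thm.san}
Suppose that $|A+A|\leq K|A|$ and $\eta\in(0,1]$. Then some set $\cL$ of size $O(K^\eta\log|A|)$ has $|A\cap\Span(\cL)|\geq K^{-\exp(O(1/\eta))}|A|$.
\end{theorem}

Schoen and Shkredov \cite{SS} found, for each $k$, a subset of $A$ with density $\exp(-O(k^2\log^22K))$ and dimension $O(K^{4/k}\log|A|)$. They noted that the polynomial Fre{\u\i}man--Ruzsa conjecture would give density $K^{-O(1)}$ together with dimension $K^{o(1)}\log|A|$. Gowers, Green, Manners and Tao \cite{GGMT1,GGMT2} have since proved that conjecture in groups of bounded exponent. In $\F_2^n$, Cohen and Zakharov \cite{CZ} went on to show that if $|A+A|\leq|A|^{2-c}$ then $A$ has $|A|^{c-o(1)}$ elements in a subspace of dimension $O_c(\log|A|)$. For general groups the strongest result we know is due to Raghavan \cite{Rag}.

\begin{theorem}[Raghavan]
Suppose that $|A+A|\leq K|A|$. Then, for some $f=O(\log3K\log\log3K)$, the set $A$ is covered by $e^f$ translates of a convex coset progression of dimension at most $f$ and size at most $e^f|A|$.
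\end{theorem}

On counting subset sums this gives a subset of dimension $O(\log|A|+f\log 2f)$, but its density is $e^{-f}$, which is not polynomial in $K$. One can change the weight in Raghavan's functional so as to keep the density polynomial, but his growth estimate then loses a power of $\log K$. We shall prove the following.

\begin{theorem}\label{thm.main}
Suppose that $|A+A|\leq K|A|$ and $\eta\in(0,1]$. Then there is a set $A'\subset A$ with $|A'|\geq K^{-(1+\eta)}|A|$ and
\[
\dim A'\leq(1+\eta)\log_2|A|+O_\eta\big(\log3K\,(\log\log3K)^{1+\eta}\big).
\]
In particular $A'\subset\Span(\cL)$ for some $\cL\subset A$ of at most this size.
\end{theorem}

The implied constant does not depend on $G$. Since we may always take $K\leq|A|$, the factor $K^\eta$ in Theorem \ref{thm.san} has become at worst $O_\eta((\log\log3K)^{1+\eta})$, while the exponent $\exp(O(1/\eta))$ has become $1+\eta$.

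The standard basis of $\Z^n$ shows that the exponent in the density cannot be less than $1$, and $A=\F_2^n$ shows the same of the coefficient of $\log_2|A|$. It is less evident that the remaining term is needed.

\begin{theorem}\label{thm.lower}
Suppose that $C\geq1$. Then there are arbitrarily large $K$, and subsets $A$ of free abelian groups with $|A+A|\leq K|A|$ and $\log|A|=O_C(\log K)$, such that
\[
|A\cap\Span(\cL)|\geq K^{-C}|A|\quad\text{implies}\quad|\cL|=\Omega_C\Big(\frac{\log K\log\log K}{\log\log\log K}\Big).
\]
\end{theorem}

Thus polynomial density is incompatible with $|\cL|=O(\log|A|)$, and the exponent of $\log\log 3K$ in Theorem \ref{thm.main} cannot be less than $1$ either. We do not prove the polynomial Fre{\u\i}man--Ruzsa conjecture, which asks for much finer control of the size of the structured set.

The proof of Theorem \ref{thm.main} begins with a version of Raghavan's argument, and removes its loss by a recursion. To see the mechanism, think of independent points $X_0,\dots,X_\ell$ of a large $r$-dimensional box. Passing from $X_0$ to $X_0+2X_1+\dots+2^\ell X_\ell$ adds about $r\ell$ to the entropy, whereas passing to the undilated sum adds only about $r\log\ell$. We prove a converse: if the dilated sum adds $\lambda$, then a nearby random variable has entropic doubling $O(\lambda\ell^{-1}\log\ell)$. The gap between $\ell$ and $\log\ell$ lets three applications of a structure theorem yield another whose exponent is better by an arbitrarily large constant factor.

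In \S\ref{sec.info} we set up a substitute for entropy in a quotient group. The analogue of Raghavan's argument occupies \S\ref{sec.growth} and \S\ref{sec.base}. Our main construction is in \S\ref{sec.forms}; it is used in \S\ref{sec.dil} to reach polynomial density, and in \S\ref{sec.mod} to reach the exponent $1+\eta$. Theorems \ref{thm.main} and \ref{thm.lower} are proved in \S\ref{sec.main} and \S\ref{sec.lower}. For the former we assume only basic information theory \cite{CT}, the Pl\"unnecke--Ruzsa inequalities and Ruzsa's covering lemma \cite{TV}.

\section{Information modulo a set}\label{sec.info}

All our random variables take finitely many values, $H$ and $I$ denote entropy and mutual information, and logarithms are natural. For a set $P$ we write $nP$ for the $n$-fold sumset and $n\cdot P$ for the dilate. For a random variable, $nX$ is always the dilate. To \emph{resample $T$ given $S$} is to draw a new variable from the conditional law of $T$ given $S$, using fresh randomness.

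A \emph{gauge} is a finite symmetric subset of $G$ containing $0$. We call $T$ a \emph{$P$-approximation} to $X$ if $T-X\in P$ almost surely. For independent $X$ and $Y$ put
\[
\partial_P(X;Y):=\min\{I(X;T):T\text{ is a $P$-approximation to }X+Y\},
\]
and $R_P(X):=\partial_P(X;0)$. These depend only on the laws of $X$ and $Y$, and in an expression such as $\partial_P(X;-X)$ independent copies are understood. Optimal approximations are always generated with fresh randomness.

The quantity $R_P$ is a rate-distortion function in Shannon's sense. If $P$ is a subgroup then $R_P(X)$ and $\partial_P(X;Y)$ are just $H(X)$ and $H(X+Y)-H(Y)$, computed in $G/P$.

\begin{lemma}\label{lem.calc}
Suppose that $X,Y,Z$ are independent and $P,Q$ are gauges.
\begin{enumerate}
\item $\partial_P(X;Y)$ does not increase when $P$ is enlarged or $Y$ is replaced by $Y+Z$. Also $\partial_{|q|P}(qX;qY)\leq\partial_P(X;Y)$ for integers $q\neq0$.
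\item $0\leq\partial_P(X;Y)\leq R_P(X+Y)-R_P(Y)$.
\item $\partial_{P+2Q}(X+Y;Z)\leq\partial_P(X;Y+Z)+\partial_Q(Y;Z)$. In particular
\begin{equation}\label{eq.transfer}
R_{P+2Q}(X)\leq R_{P+2Q}(X+Y)\leq\partial_P(X;Y)+R_Q(Y).
\end{equation}
\item $\partial_{2P}(2X;Y+Z)\leq\partial_P(X;Y)+\partial_P(X;Z)$, and $R_{P+Q}(X+Y)\leq R_P(X)+R_Q(Y)$.
\item If $T_1$ is a $P$-approximation and $T_2$ a $Q$-approximation to $X$, then $R_{2P+Q}(X)\leq I(T_1;T_2)$.
\item If $R_P(X)\leq h$, then $\P(X\in x+P)\geq e^{-h}$ for some $x$, and there is a probability measure $\mu$ on $G$ with $\P(\mu(X+P)\geq e^{-2h})\geq1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) take $T$ optimal and use $T$, $T+Z$ and $qT$ respectively. For (ii) let $T$ be optimal for $R_P(X+Y)$, so that this quantity equals $I(X;T)+I(Y;T|X)$. The last term is at least $R_P(Y)$, because $T-x$ approximates $Y$ on the event $X=x$.

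For (iii) let $T_1$ be optimal for $\partial_Q(Y;Z)$, and obtain $S$ by resampling $Y+Z$ given $T_1$. Then $S-(Y+Z)\in2Q$. Generate $T$ from $(X,S)$ optimally for $\partial_P(X;S)$. It is a $(P+2Q)$-approximation to $X+Y+Z$, and
\[
I(X+Y;T)\leq I(X;T)+I(Y;T|X)\leq I(X;T)+I(Y;T_1).
\]
For (iv) add two optimal approximations. In the first case they are conditionally independent given $X$, and in the second they are independent. For (v) resample $T_2$ given $T_1$. The result is within $P+Q$ of $T_1$, and the data processing inequality applies.

For (vi) let $T$ be optimal and let $\mu$ be its law. A distribution supported on a set of $\nu$-measure $p$ has relative entropy at least $\log(1/p)$ with respect to $\nu$. Hence $I(X;T)$ is at least the $\mu$-average of $-\log\P(X\in x+P)$, and also at least $\E(-\log\mu(X+P))$. Now use averaging and Markov's inequality.
\end{proof}

A \emph{labelled variable} $X|L$ is a $G$-valued variable $X$ together with an auxiliary variable $L$. Its \emph{fibres} are the variables $(X|L=l)$. Independent copies have independent labels, and a sum carries the labels of all its terms. We define $R_P$ and $\partial_P$ for labelled variables by conditioning on all labels and averaging, so that parts (i)--(v) of the lemma remain true. The definitions give
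\begin{equation}\label{eq.label}
R_P(X|L)\leq R_P(X)\leq R_P(X|L)+I(X;L).
\end{equation}

\section{Slow growth after conditioning}\label{sec.growth}

Raghavan \cite{Rag}, building on \cite{GGMT1}, showed that the minimisers of a penalised doubling functional have slowly growing sums. We need this modulo an arbitrary gauge. To get it we use the tensorisation argument familiar from strong data processing inequalities (see \cite{AGKN}).

\begin{proposition}\label{prop.growth}
Suppose that $\sigma>0$, $\partial_P(X;-X)\leq\sigma$ and $k\geq1$ is an integer. Then there is a labelled variable $Z=X|L$ with $I(X;L)\leq k\sigma$ and $\partial_P(X;-Z)\leq(k+1)\sigma$, and with the following property. If $S_0=Z$, and $S_{i+1}$ is the difference of two independent copies of $S_i$, then
\[
\partial_{4^iP}(S_i;-S_i)\leq3\sigma\qquad(0\leq i\leq k).
\]
\end{proposition}

\begin{proof}
Let $V$ be a $P$-approximation to $X-X'$ with $I(X;V)\leq\sigma$. Given a random rule for generating a label $L$ from $X$, generate $L'$ from $X'$ by the same rule, in each case with fresh randomness, and put
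\[
\Phi(L):=I(L,L';V)-(1+1/k)I(X;L).
\]
Since
\[
I(L,L';V)\leq I(X,L';V)\leq\sigma+I(X;L),
\]
we have $\Phi(L)\leq\sigma-I(X;L)/k$. A constant label has $\Phi=0$. For a small $\theta>0$ we may therefore choose $L$ with $\Phi(L)\geq\max(0,\sup\Phi-\theta)$. Then $I(X;L)\leq k\sigma$ and $I(X;V|L')\leq(k+1)\sigma$, which give the first two assertions. Writing $c_i:=\partial_{4^iP}(S_i;-S_i)$, we also have
\[
c_0\leq I(X;V|L,L')=I(X,L';V)-I(L,L';V)\leq\sigma.
\]
It suffices to prove $c_{i+1}\leq(1+1/k)c_i+2^i\theta$, since $\theta$ can be arbitrarily small.

Let $S=\sum_{p\leq2^i}\pm X_p$ be a copy of $S_i$, let $W$ be an independent copy of $-S_i$, and let $\bL$ list all their labels. Take an optimal $4^iP$-approximation $T$ to $S+W$, so that $I((X_p)_p;T|\bL)=c_i$. Make an independent primed copy of all this, and generate $V_p$ from $(X_p,X_p')$ as $V$ was generated from $(X,X')$.

The variable $M_p:=(T,X_{<p},\bL)$ is a label for $X_p$ which determines its original label $L_p$. The inequality $\Phi(M_p)\leq\Phi(L)+\theta$ thus reads
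\[
I(M_p,M_p';V_p|L_p,L_p')\leq(1+1/k)I(T;X_p|X_{<p},\bL)+\theta.
\]
Put $\bV=(V_p)_p$. Given $(M_p,M_p')$ the variables $V_{<p}$ and $V_p$ are independent, so $H(V_p|V_{<p},T,T',\bL,\bL')\geq H(V_p|M_p,M_p')$. Summing over $p$ with the chain rule gives
\[
I(T,T';\bV|\bL,\bL')\leq(1+1/k)c_i+2^i\theta.
\]
Now $T-T'$ is within $(2\cdot4^i+2^i)P$ of $\sum\pm V_p+W-W'$. This remains true of the variable $T^*$ obtained by resampling $T-T'$ given $(\bV,W,W',\bL,\bL')$. Hence $T^*$ is a $4^{i+1}P$-approximation to $(S-S')+(W-W')$. Given the labels, $(W,W')$ is independent of $(S,S',\bV)$, so $S-S'\to\bV\to T^*$ is a Markov chain. Thus $c_{i+1}\leq I(\bV;T-T'|\bL,\bL')$, as needed.
\end{proof}

The second part of the next corollary is an estimate of the kind proved for sets by Bukh \cite{Buk}.

\begin{corollary}\label{cor.growth}
In the setting of Proposition \ref{prop.growth}, every gauge $F$ has
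\begin{equation}\label{eq.g1}
R_{4^{k+1}P+2F}(S_{k+1})\leq R_F(X)+3(k+1)\sigma.
\end{equation}
If $W_0,\dots,W_J$ are independent copies of $S_{k+1}$ then
\begin{equation}\label{eq.g2}
R_{4^{k+J+2}P}\Big(\sum_{j=0}^J2^jW_j\Big)\leq R_P(X)+3(k+1)\sigma+12J\sigma.
\end{equation}
\end{corollary}

\begin{proof}
Let $Y_i$ be the sum of independent copies of $-S_0,\dots,-S_i$, so that $Z+Y_i$ is a copy of $S_{i+1}$. Lemma \ref{lem.calc}(i), (iii) and induction give $\partial_{2\cdot4^iP}(Y_i;Z)\leq3(i+1)\sigma$ for $i\leq k$. Then (\ref{eq.g1}) follows from (\ref{eq.transfer}) and (\ref{eq.label}).

Up to a permutation of labels, $-S_k$ is a copy of $S_k$. So Lemma \ref{lem.calc}(i), (iii) give $\partial_{3\cdot4^kP}(S_{k+1};S_k)\leq6\sigma$, and (iv) gives $\partial_{6\cdot4^kP}(2S_{k+1};S_{k+1})\leq12\sigma$. By (i),
\[
\partial_{6\cdot2^J4^kP}\Big(2^{J+1}W_{J+1};\sum_{j\leq J}2^jW_j\Big)\leq12\sigma.
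\]
Now (\ref{eq.g2}) follows by induction from (\ref{eq.transfer}), starting with (\ref{eq.g1}) for $F=P$.
\end{proof}

\section{Structure with a logarithmic loss}\label{sec.base}

From here until the end of \S\ref{sec.main} we fix $\gamma\in(0,1/5]$ and an integer $d$ which is sufficiently large in terms of $\gamma$. Eventually $d$ will be about $\log K$. Put
\[
D:=d\log^{1+3\gamma}d.
\]
For a positive integer $t$, a gauge $Q\supset P$ is a \emph{$t$-extension} of $P$ if, for every integer $j\geq0$, the set $d^jQ$ is covered by at most $\exp(t(j+t)D)$ translates of $d^{j+t}P$. A $t'$-extension of a $t$-extension is a $(t+t')$-extension, and $mP$ is a $t$-extension of $P$ whenever $m\leq d^t$.

Our recursion concerns the following statement about unlabelled variables.

\begin{quote}
$\cP(M,t)$: whenever $R_P(X)\leq D$ and $\partial_P(X;-X)\leq\sigma$, where
\begin{equation}\label{eq.range}
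M^{-2}\sqrt d\leq\sigma\leq(M\log d)^\gamma d,
\end{equation}
there is a $t$-extension $Q$ of $P$ with $R_Q(X)\leq M\sigma$.
\end{quote}

In this section we prove it for $M$ of order $\log d$. We start with a covering argument in the spirit of Chang \cite{Cha}.

\begin{lemma}\label{lem.persist}
Suppose that $B,Q$ are gauges and $d^3B$ is covered by at most $e^h$ translates of $Q$, where $2h+1\leq d^2$. Then for each $j\geq0$ the set $d^jB$ is covered by at most $e^{(j+1)h}$ translates of $4d^jQ$.
\end{lemma}

\begin{proof}
Write $d^3B\subset E+Q$ with $|E|\leq e^h$. Let $\cL\subset B$ be maximal such that no two of its subsets have sums differing by an element of $2Q$. Then $B\subset\Span(\cL)+2Q$. Moreover $|\cL|\leq2h$, as otherwise two subset sums of some $\lfloor2h\rfloor+1$ of its elements would lie in one translate of $Q$. Thus $d\Span(\cL)\subset E+Q$, and expanding coefficients in base $d$ gives
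\[
d^j\Span(\cL)\subset\sum_{i=0}^jd^i\cdot(d\Span(\cL))\subset\sum_{i=0}^jd^i\cdot E+2d^jQ.\qedhere
\]
\end{proof}

The use of Pinsker's inequality in the next proof follows \cite{Rag}.

\begin{lemma}\label{lem.base}
Suppose that $P,F$ are gauges, $R_F(X)\leq D$ and $\partial_P(X;-X)\leq\sigma$, where $1\leq\sigma\leq D/\log d$. Then there is a gauge $B$ such that $R_{P+B}(X)=O(\sigma\log d)$ and $d^6B$ is covered by $e^{O(D)}$ translates of $4F+d^{O(1)}P$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop.growth} with $k=\lceil15\log_2d\rceil$ and put $Q=4^{k+1}P$. There is a $Q$-approximation $T$ to $S_{k+1}=S_k-S_k'$ whose mutual information with the $2^k$ terms of $S_k$, given the labels, is at most $3\sigma$. These terms are independent, so one of them, say $\pm Z_1$, has mutual information at most $3\sigma2^{-k}$ with $T$. Write $S_{k+1}=\pm Z_1+Y$. By (\ref{eq.g1}), Lemma \ref{lem.calc}(ii) and Markov's inequality we can fix the values of all the labels so that
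\[
I(Z_1;T)=O(\sigma2^{-k}),\qquad R_{Q+2F}(Y)=O(D),\qquad\partial_P(X;-Z_1)=O(k\sigma).
\]
By the inequalities of Markov and Pinsker there is a finite set $E$ with $\P(Z_1\in E)\geq1/2$ such that the laws of $(T|Z_1=x)$, for $x\in E$, are within $\theta=O(\sqrt{\sigma2^{-k}})$ of each other in total variation. Note that $d^6\theta\leq1/4$. Put $B=E-E$.

Let $V$ be optimal for $\partial_P(X;-Z_1)$. Conditioning on the event $Z_1\in E$ does not alter the law of $X$, and leaves a mutual information of at most $2(I(X;V)+\log2)$. On that event a translate of $V$ is a $(P+B)$-approximation to $X$. This proves the first assertion.

Comparing the laws of $T$ shows that for all $\Omega\subset G$ and $x\in B$,
\[
\P(Y+x\in\Omega+2Q)\geq\P(Y\in\Omega)-\theta.
\]
Lemma \ref{lem.calc}(vi) supplies $\mu$ and $\Omega$ with $\P(Y\in\Omega)\geq1/2$ and $\mu(y+Q+2F)\geq e^{-O(D)}$ for all $y\in\Omega$. Put $F'=2F+(2d^6+1)Q$. Iterating the last display gives
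\[
\E\,\mu(Y+x+F')\geq e^{-O(D)}\qquad(x\in d^6B).
\]
A maximal family of disjoint sets $x+F'$ with $x\in d^6B$ therefore has $e^{O(D)}$ members, and the corresponding sets $x+2F'$ cover $d^6B$.
\end{proof}

\begin{corollary}\label{cor.base}
There is an absolute integer $C_0$ such that $\cP(M,C_0)$ holds whenever $C_0\log d\leq M\leq\log^2d$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem.base} with $F=P$. By Lemma \ref{lem.persist}, $P+B$ is an $O(1)$-extension of $P$.
\end{proof}

\begin{corollary}\label{cor.start}
Suppose that $|A+A|\leq e^d|A|$ and $X$ is uniform on $A$. Then there is a gauge $B$ with $R_B(X)\leq D$, $\partial_B(X;-X)\leq2d$ and
\[
|d^jB|\leq\exp(O(j^2D))|A|\qquad(j\geq1).
\]
\end{corollary}

\begin{proof}
The Pl\"unnecke--Ruzsa inequalities give $\partial_{\{0\}}(X;-X)\leq2d$ and $|4A-4A|\leq e^{8d}|A|$. Apply Lemma \ref{lem.base} with $P=\{0\}$ and $F=A-A$, for which $R_F(X)=0$. We get $R_B(X)\leq D$ and $|d^6B|\leq e^{O(D)}|A|$. By Lemma \ref{lem.calc}(vi), $|B|\geq e^{-D}|A|$, so Ruzsa's covering lemma covers $d^5B$ by $e^{O(D)}$ translates of $2B$. Lemma \ref{lem.persist}, applied to $d^2B$ and $2B$, now shows that $|d^{j+2}B|\leq e^{O((j+1)D)}|d^{j+1}B|$ for all $j\geq0$.
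\end{proof}

\section{Linear forms on a cube}\label{sec.forms}

Fix a gauge $P$ and independent copies $z_1,z_2,\dots$ of a labelled variable. A \emph{form} is a finite formal integer combination of the $z_i$; we also regard it as a labelled variable. For each form $f$ generate an optimal $P$-approximation $T_f$, by a rule depending only on the law of $f$ given the labels, and with separate randomness for different forms. In this section all information is conditional on the labels of the $z_i$ involved, and $z$ denotes the tuple of those $z_i$.

For finite sets of forms put $T_\cF=(T_f)_{f\in\cF}$ and
\begin{gather*}
\rho(\cF):=I(z;T_\cF)=H(T_\cF)-\sum_{f\in\cF}H(T_f|f),\\
\rho(\cF|\cG):=\rho(\cF\cup\cG)-\rho(\cG),\qquad\iota(\cF;\cG|\cH):=\rho(\cF|\cH)-\rho(\cF|\cG\cup\cH).
\end{gather*}
Thus $\rho(f)=R_P(f)$, and $\iota(\cF;\cG|\cH)=I(T_\cF;T_\cG|T_\cH)$ for disjoint sets. The function $\rho$ is increasing and submodular, so it obeys the usual Shannon inequalities. It is also invariant under permutations of the $z_i$, and additive over sets of forms in disjoint sets of variables.

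A \emph{pair} $\by=(y|\cY)$ consists of a form $y$ and a finite set $\cY$ of other forms, and we put $\rho(\by)=\rho(y|\cY)$. We also regard $\by$ as the variable $y$ with $T_\cY$ added to the labels.

\begin{lemma}\label{lem.pair}
For every pair $\by=(y|\cY)$ and every gauge $Q$,
\[
R_P(\by)\leq\rho(\by)\leq R_Q(\by)+R_P(y)-R_{2P+Q}(y).
\]
\end{lemma}

\begin{proof}
We have $\rho(\by)=I(y;T_y|T_\cY)$, which gives the first inequality. If $T$ is optimal for $R_Q(\by)$ then
\[
\rho(\by)\leq I(y;T|T_\cY)+I(y;T_y|T,T_\cY)=R_Q(\by)+R_P(y)-I(T_y;T,T_\cY).
\]
Apply Lemma \ref{lem.calc}(v) to $T_y$ and $T$.
\end{proof}

Let $\cF_N$ be the set of forms in $z_1,\dots,z_N$ whose coefficients have absolute sum at most $N$. We call $P$ \emph{$(N,\epsilon)$-regular} if $R_P(f)-R_{NP}(f)\leq\epsilon$ for all $f\in\cF_N$. In that case, for $y\in\cF_N$ and $N\geq10$, Lemma \ref{lem.pair} has two consequences:
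\begin{itemize}
\item $R_P(\by)$ and $R_{8P}(\by)$ are within $\epsilon$ of $\rho(\by)$;
\item $\rho(y|\cY)\leq\epsilon$ if $y$ is an integer combination of $\cY$ whose coefficients have absolute sum at most $N-2$, since then $R_{(N-2)P}(\by)=0$.
\end{itemize}

The arguments below involve two parameters, $\ell$ and $\kappa$. They use only a finite list of forms and of linear relations between them, which depends on these parameters alone. We take $N$ large enough for this list, assume that $P$ is $(N,\epsilon)$-regular, and write $\lesssim$ and $\approx$ for relations which hold up to an additive error $O_{\ell,\kappa}(\epsilon)$. In particular, $\rho(\cF)\approx\rho(\cG)$ when $\cF$ and $\cG$ generate the same group. The value of $\epsilon$ is always chosen last.

Let $\by_p=(y_p|\cY_p)$ be copies of a pair $\by$ in disjoint sets of variables. When working with such copies we condition on all the $\cY_p$ without showing this in the notation. Put $g(m):=\rho(y_1+\dots+y_m)$. For an integer vector $a$ with $a_1=1$, let $a\by$ be the pair $(\sum_pa_py_p|\bigcup_p\cY_p)$, and put
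\[
\Psi_a(\by):=\rho(a\by)-\rho(\by),\qquad\Psi:=\Psi_{(1,1)}.
\]
If $f$ and $w$ involve disjoint sets of copies then $\rho(f+w)\geq\rho(f+w|w)\approx\rho(f)$. So $\Psi_a\gtrsim0$, and $g$ is increasing up to our errors. The concavity in the next lemma goes back to Kaimanovich and Vershik \cite{KV}.

\begin{lemma}\label{lem.sums}
We have $g(m+2)-g(m+1)\lesssim g(m+1)-g(m)$. Moreover, suppose that $f_j$ and $w_j$ are combinations of the $y_p$, and that the copies occurring in each $w_j$ occur in none of the other forms. Then for integers $c_j$,
\begin{equation}\label{eq.dep}
\rho\Big(\sum_jc_jf_j\Big)\lesssim\rho\Big(\sum_jc_jw_j\Big)+\sum_j\big(\rho(f_j+w_j)-\rho(w_j)\big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\Sigma_m=y_1+\dots+y_m$. Then $g(m+1)-g(m)\approx\iota(y_1;\Sigma_{m+1})$, and
\[
\iota(y_1;\Sigma_{m+2})\lesssim\iota(y_1;\Sigma_{m+1},y_{m+2})=\iota(y_1;\Sigma_{m+1}).
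\]
For the second part put $f=\sum c_jf_j$ and $w=\sum c_jw_j$. Then
\[
\rho(f)-\rho(w)\lesssim\rho(f+w)-\rho(w)\approx\iota(\{f_j\};f+w)\lesssim\iota(\{f_j\};\{f_j+w_j\}).
\]
The last quantity is $\approx\rho(\{f_j+w_j\})-\sum_j\rho(w_j)$, and $\rho$ is subadditive.
\end{proof}

Now let $\ell\geq2$ be a power of $2$, and put $n=2^\ell$ and $m_0=\ell2^n$. Index $2^n$ copies of $\by$ by $\omega\in\{0,1\}^n$, and set
\[
s:=\sum_\omega y_\omega,\qquad x_i:=\sum_\omega\omega_iy_\omega,\qquad u_j:=x_1+\dots+x_{2^j},\qquad h_j:=\rho(u_j|s)
\]
for $1\leq i\leq n$ and $0\leq j\leq\ell$. We shall arrange that the $x_i$ are nearly independent given $s$, so that passing from $u_j$ to $u_{j+1}$ is a doubling. On the other hand, expanding $\omega_1+\dots+\omega_n$ in binary gives
\begin{equation}\label{eq.binary}
u_\ell=\sum_{j=0}^\ell2^js_j,
\end{equation}
where each $s_j$ is a sum of distinct $y_\omega$. So this sum of $2^\ell$ nearly independent terms is also a sum of just $\ell+1$ dilates. The identity takes the place of the torsion relations in the endgames of \cite{GGMT1,GGMT2}.

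An ordered basis $v_1,\dots,v_m$ of the group generated by $y_1,\dots,y_m$ gives pairs
\[
\by^{(i)}:=(v_i|v_1,\dots,v_{i-1},\cY_1,\dots,\cY_m).
\]
We use only the following bases, and call the resulting pairs the \emph{factors} of $\by$:
\begin{itemize}
\item for each $m\leq m_0$, the sum $y_1+\dots+y_m$ followed by $y_2,\dots,y_m$;
\item for $m=2^n$ and each $j<\ell$, the forms $s,u_{j+1},u_j$ followed by all the $y_\omega$ except those indexed by $0$ and by the unit vectors $e_1$ and $e_{2^j+1}$.
\end{itemize}
We write $\bu_j$ for the third factor in a basis of the second kind. All our pairs will come from $(z_1|\emptyset)$ by taking factors boundedly many times. In particular $y$ will have non-negative coefficients and lie outside the linear span of $\cY$.

The next lemma is the fibring inequality of \cite{GGMT1,GGMT2} in the present setting. Put
\[
\iota_m(\by):=\iota\Big(\sum_{p\leq m}y_p\,;\{y_p+y_{m+p}\}_{p\leq m}\,\Big|\sum_{p\leq2m}y_p\Big).
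\]

\begin{lemma}\label{lem.fibre}
For each of the bases above,
\[
\sum_i\rho(\by^{(i)})\approx m\rho(\by)\qquad\text{and}\qquad\sum_i\Psi_a(\by^{(i)})\lesssim m\Psi_a(\by).
\]
When $a=(1,1)$ we may add $\iota_m(\by)$ to the left of the inequality.
\end{lemma}

\begin{proof}
The first statement is the chain rule. For the second take an array of copies $y_{pq}$, with $m$ rows and a column for each entry of $a$. Let $v_{iq}$ be the $i$th basis element formed from column $q$, and put $\cV_i=\{v_{iq}\}_q$. The forms $w_p=\sum_qa_qy_{pq}$ generate the same group as the forms $f_i=\sum_qa_qv_{iq}$. Hence
\begin{align*}
m\rho(a\by)=\rho(\{w_p\})&\approx\rho(f_1)+\iota(\cV_1;\{w_p\}|f_1)+\rho(f_2,\dots,f_m|f_1,\cV_1)\\
&\gtrsim\iota(\cV_1;\{w_p\}|f_1)+\sum_i\rho(f_i|\cV_1,\dots,\cV_{i-1}).
\end{align*}
The $i$th summand is $\rho(a\by^{(i)})$. The first term is non-negative, and equals $\iota_m(\by)$ when $a=(1,1)$. Subtract the first statement.
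\end{proof}

The last part of the following proof adapts the entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao,GGMT1}.

\begin{lemma}\label{lem.cube}
Write $\iota_*=\iota_{2^{n-1}}(\by)$. Then $h_0\approx2g(2^{n-1})-g(2^n)$, and for $j<\ell$,
\[
2h_j-h_{j+1}-n\iota_*\lesssim\rho(\bu_j)\leq h_j.
\]
If $U$ is a random fibre of $\bu_j$ then
\[
\E\,\partial_{8P}(U;-U)\lesssim2(h_{j+1}-h_j)+3n\iota_*.
\]
\end{lemma}

\begin{proof}
The first assertion holds because $\rho(x_1,s)\approx\rho(x_1)+\rho(s-x_1)$. Next pair up the vertices of the cube along direction $i$. Every $x_{i'}$ with $i'\neq i$ is a sum of some of the resulting sums of two copies, so $\iota(x_i;\{x_{i'}\}_{i'\neq i}|s)\lesssim\iota_*$. Write $u=u_j$, $w=u_{j+1}$ and $v=w-u$. The chain rule gives $\iota(u;v|s)\lesssim n\iota_*$, and $\rho(v|s)=h_j$ by symmetry. As $\rho(\bu_j)\approx\rho(u,v|s)-h_{j+1}$, the lower bound for $\rho(\bu_j)$ follows. The upper bound is submodularity.

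For the last assertion condition throughout on $T_s$ and the $T_{\cY_\omega}$. Obtain $(z',T_u',T_v')$ by resampling $(z,T_u,T_v)$ given $T_w$, and let $u',v'$ be the corresponding values of the forms. Then $(u+v)-(u'+v')\in2P$. So $T_u-T_u'$ is a $2P$-approximation to $u-u'$, and $T_v'-T_v$ is a $4P$-approximation to it. By Lemma \ref{lem.calc}(v),
\begin{align*}
R_{8P}(u-u')&\leq I(T_u,T_u';T_v,T_v')\\
&\leq2I(T_u;T_v)+I(T_u,T_v;T_u',T_v')\\
&\leq2I(T_u;T_v)+I(z;T_w)\lesssim2n\iota_*+h_{j+1}.
\end{align*}
Conditioning further on $T_w$ does not increase the left side, and turns it into $\E R_{8P}(U-U')$, where $U'$ is an independent copy of the same fibre $U$. Subtract $\E R_{8P}(U)\approx\rho(\bu_j)$ and use Lemma \ref{lem.calc}(ii).
\end{proof}

\section{Sums of dilates and the recursion}\label{sec.dil}

In this section $a=(1,1,2,4,\dots,2^\ell)$. For a labelled variable $Z$ we write $aZ=\sum_qa_qZ_q$, where the $Z_q$ are independent copies, and $a^iZ$ for the $i$th iterate of this operation.

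\begin{proposition}\label{prop.dil}
Suppose that $\ell\geq2$ is a power of $2$, $r\geq1$ is an integer, $\lambda>0$ and $R_P(a^rZ)\leq r\lambda$. Then there are a gauge $Q=mP$ with $\log m=O_\ell(r)$ and an unlabelled variable $U$ such that
\[
R_Q(U)=O_\ell(r\lambda),\qquad\partial_Q(U;-U)=O\Big(\frac{\lambda\log\ell}{\ell}\Big),
\]
and $R_{Q+2F}(Z)\leq R_F(U)+O_\ell(\lambda)$ for every gauge $F$.
\end{proposition}

It is essential that the constant in the bound for $\partial_Q(U;-U)$ is absolute.

\begin{proof}
Take $\kappa=(nm_0)^{-2}$ and $N$ as in \S\ref{sec.forms}, and let $\epsilon/\lambda$ be sufficiently small in terms of $\ell$.

We first find a regular gauge. Put $P_q=N^qP$, and choose $0\leq i<r$ and $1\leq q\leq q_0$ uniformly. By Lemma \ref{lem.calc} and telescoping in $i$, the non-negative quantity $R_{P_q}(a^{i+1}Z)-R_{P_q}(a^iZ)$ has mean at most $\lambda$. Each $f\in\cF_N$, formed from copies of $a^iZ$, has $R_{P_1}(f)\leq Nr\lambda$. By telescoping in $q$, the mean of $\sum_{f\in\cF_N}(R_{P_q}(f)-R_{P_{q+1}}(f))$ is therefore at most $\epsilon/3$ for some $q_0=O_\ell(r)$. So we can fix $i$ and $q$ such that the first quantity is at most $2\lambda$ and $P_q$ is $(N,\epsilon)$-regular. We apply \S\ref{sec.forms} to copies of $a^iZ$ with the gauge $P_q$.

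Put $\Theta=\Psi+\Psi_a$. Start from $\by=(z_1|\emptyset)$, for which $\Theta(\by)\leq4\lambda$. While some factor $\by'$ has $\Theta(\by')<\Theta(\by)-\kappa\lambda$, replace $\by$ by $\by'$. Since $\Theta\gtrsim0$ this stops within $5/\kappa$ steps. For the final pair, Lemma \ref{lem.fibre} shows that $\iota_*\lesssim m_0\kappa\lambda$ and that every factor has $\Theta\leq5\lambda$.

In particular $g(2m)-g(m)\leq6\lambda$ for all $m\leq m_0$. Together with Lemmas \ref{lem.sums} and \ref{lem.cube}, this gives
\begin{gather*}
h_0\geq g(2^n)-O(\lambda),\qquad g(m_0)\leq g(2^n)+O(\lambda\log\ell),\\
g(m_0+2^n)-g(m_0)\lesssim\frac2\ell\big(g(m_0)-g(m_0/2)\big)\leq\frac{12\lambda}{\ell}.
\end{gather*}
Apply (\ref{eq.dep}) to (\ref{eq.binary}), taking each $w_j$ to be a sum of $m_0$ fresh copies. Such a sum is a factor, so has $\Psi_a\leq6\lambda$, and hence $\rho(\sum2^jw_j)\lesssim g(m_0)+6\lambda$. We obtain
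\[
h_\ell\leq\rho(u_\ell)\leq g(m_0)+O(\lambda)\leq h_0+O(\lambda\log\ell).
\]
Some $j<\ell$ thus has $h_{j+1}-h_j\leq O(\lambda\ell^{-1}\log\ell)$. Since $nm_0\kappa\leq1/\ell$, Lemma \ref{lem.cube} shows that a random fibre $U$ of $\bu_j$ has
\[
\E\,\partial_{8P_q}(U;-U)=O(\lambda\ell^{-1}\log\ell).
\]

It remains to compare $U$ with $Z$. A form $f$ on our list with non-negative coefficients is a sum of $O_\ell(1)$ of the variables $z_p$, with repetition. Lemma \ref{lem.sums} for the pair $(z_1|\emptyset)$, with each $w_j$ a single fresh variable, gives $\rho(f)\leq\rho(z_1)+O_\ell(\lambda)$. Every iterated factor therefore has $\rho\leq\rho(z_1)+O_\ell(\lambda)$. By the first part of Lemma \ref{lem.fibre} and induction on the number of steps, it also has $\rho\geq\rho(z_1)-O_\ell(\lambda)$. If $z_p$ is a fresh variable, then Lemma \ref{lem.calc}(ii) and (\ref{eq.label}) give
\[
\E\,\partial_{P_q}(a^iZ;U)\leq R_{P_q}(z_p+u_j)-R_{P_q}(\bu_j)=O_\ell(\lambda).
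\]
Also $\E R_{P_q}(U)=O_\ell(r\lambda)$. By Markov's inequality a single fibre $U$ satisfies all three bounds, up to a factor $4$. Put $Q=8P_q$. The last assertion follows from (\ref{eq.transfer}), since $R_{Q+2F}(Z)\leq R_{Q+2F}(a^iZ)$.
\end{proof}

\begin{proposition}\label{prop.poly}
The statement $\cP(M_0,t_0)$ holds for some $M_0\geq1$ depending only on $\gamma$, and some $t_0=O_\gamma(\log^\gamma d)$.
\end{proposition}

\begin{proof}
Let $b\geq3^{1/\gamma}$ be a power of $2$ which is large in terms of $\gamma$. Put $\ell=b^3$, and let $M_0$ be large in terms of $b$. We claim that for $M_0\leq M\leq C_0\log d$,
\begin{equation}\label{eq.step}
\cP(bM,t)\quad\text{implies}\quad\cP(M,3t+O_b(1)).
\end{equation}
Given this, take the least $i$ with $b^iM_0\geq C_0\log d$, and descend from Corollary \ref{cor.base} in $i$ steps. The proposition follows because $3^i=O_\gamma(\log^\gamma d)$.

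To prove (\ref{eq.step}), let $X,P,\sigma$ satisfy the hypotheses of $\cP(M,\cdot)$. Every number between $\sigma/(4b)$ and $b^\gamma\sigma$ lies in the range (\ref{eq.range}) for $bM$. Also, any quantity which is $O_b(M\sigma)$ is at most $D$, because $d$ is large. These two remarks justify each use of $\cP(bM,t)$ below.

The first use gives a $t$-extension $P_1$ of $P$ with $R_{P_1}(X)\leq bM\sigma$. Apply Proposition \ref{prop.growth} with the gauge $P_1$ and $k=\lfloor M/2\rfloor$. This gives $Z=X|L$ with $I(X;L)\leq M\sigma/2$. Put
\[
r:=\Big\lfloor\frac{k}{2\log_2(\ell+2)}\Big\rfloor,
\]
which is comparable with $M/\log b$. The variable $a^{2r}Z$ is a sum of at most $2^k$ independent terms of the shape $2^jZ$ with $j\leq2r\ell$. As $S_{k+1}$ has $2^k$ terms with a positive sign, $a^{2r}Z$ is a subsum of the variable in (\ref{eq.g2}) with $J=2r\ell$. So for $P_2=4^{k+J+2}P_1$,
\[
R_{P_2}(a^{2r}Z)\leq bM\sigma+3(k+1)\sigma+24r\ell\sigma=O(r\ell\sigma).
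\]

Apply Proposition \ref{prop.dil} to $a^rZ$ and $P_2$, with $\lambda=O(\ell\sigma)$. The resulting $Q$ and $U$ have $R_Q(U)=O_b(M\sigma)$ and $\partial_Q(U;-U)=O(\sigma\log b)$. The second use of $\cP(bM,t)$ gives a $t$-extension $F$ of $Q$ with $R_F(U)=O(bM\sigma\log b)$. Hence $P_3=3F$ has
\[
R_{P_3}(a^rZ)\leq O(bM\sigma\log b)+O_b(\sigma)=O(rb\sigma\log^2b).
\]

Now apply Proposition \ref{prop.dil} to $Z$ and $P_3$, with $\lambda=O(b\sigma\log^2b)$. This time we get $Q'$ and $U'$ with $R_{Q'}(U')=O_b(M\sigma)$ and
\[
\partial_{Q'}(U';-U')=O(\sigma b^{-2}\log^3b)\leq\sigma/(4b).
\]
The third use of $\cP(bM,t)$ gives a $t$-extension $F'$ of $Q'$ with $R_{F'}(U')\leq M\sigma/4$. Hence $P_4=3F'$ has
\[
R_{P_4}(Z)\leq M\sigma/4+O_b(\sigma)\leq M\sigma/2,
\]
and $R_{P_4}(X)\leq M\sigma$ by (\ref{eq.label}).

Apart from the three $t$-extensions, we have only replaced gauges by $m$-fold sumsets with $\log m=O_b(M)=O_b(\log d)$, a bounded number of times. So $P_4$ is a $(3t+O_b(1))$-extension of $P$.
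\end{proof}

\section{From small doubling to moderate doubling}\label{sec.mod}

We next bring the constant down from $M_0$ to nearly $1$. The plan, which is to find structure in a fibre and use it to simplify the whole variable, is that of Cohen and Zakharov \cite{CZ} in $\F_2^n$. Here the structured fibre comes from Lemma \ref{lem.cube}.

\begin{proposition}\label{prop.mod}
Suppose that $\partial_{\{0\}}(X;X)\leq d$ and $R_{P_0}(X)\leq2M_0d$. Then $P_0$ has an $O_\gamma(t_0)$-extension $P$ with $R_P(X)\leq(1+\gamma)d$.
\end{proposition}

\begin{proof}
Put $\xi=\gamma/4$ and $\delta=\xi/(20M_0)$, and take a power of two $\ell$ with $(1+\delta)^\ell>5(\ell+1)/\xi$. Then choose, in this order, $\kappa$ sufficiently small, $N$ as in \S\ref{sec.forms}, and $\epsilon/d$ sufficiently small. All of these depend only on $\gamma$. Our forms will be in copies of $X$.

Start with $P=NP_0$, for which $\sum_{f\in\cF_N}R_P(f)=O_\gamma(d)$. If some $(t_0+2)$-extension lowers this sum by more than $\epsilon$, pass to it. After $O_\gamma(1)$ steps we have
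\begin{equation}\label{eq.closed}
R_P(f)-R_Q(f)\leq\epsilon\quad\text{for all $f\in\cF_N$ and all $(t_0+2)$-extensions $Q$ of $P$}.
\end{equation}
In particular $P$ is $(N,\epsilon)$-regular. Suppose for a contradiction that $R_P(X)>(1+\gamma)d$. By (\ref{eq.transfer}), the pair $\by=(z_1|\emptyset)$ then has
\[
\Psi(\by)\leq R_{2P}(z_1+z_2)-R_P(z_1)+\epsilon\leq d+\epsilon\leq(1-\xi)\rho(\by).
\]

We maintain a pair $\by$ and a number $\theta\leq1-\xi$ with $\Psi(\by)\leq\theta\rho(\by)$. Suppose that some factor has $\Psi(\by')<\theta\rho(\by')-\kappa\rho(\by)$. Since $\Psi\gtrsim0$, this forces $\theta>0$ and $\rho(\by')\geq\kappa\rho(\by)/2$. Also $\rho(\by')\leq2m_0\rho(\by)$ by Lemma \ref{lem.fibre}. We may therefore replace $\by$ by $\by'$ and lower $\theta$ by $\kappa/(2m_0)$. This happens at most $2m_0/\kappa+1$ times. Thus $\rho(\by)\geq(\kappa/2)^{2m_0/\kappa+1}d$ throughout, and our choice of $\epsilon$ makes every error negligible compared with $\kappa\rho(\by)$.

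For the final pair, Lemma \ref{lem.fibre} applied to $\Psi-\theta\rho$ gives
\begin{equation}\label{eq.tight}
\iota_*\leq m_0\kappa\rho(\by)\qquad\text{and}\qquad\Psi(\by')\leq(1-\xi)\rho(\by')+m_0\kappa\rho(\by)
\end{equation}
for every factor $\by'$. Put $g_0=g(2^{n-1})\gtrsim\rho(\by)$. Taking $\by'$ to be the sum of $2^{n-1}$ copies, we get $h_0\geq\xi g_0/2$ from Lemma \ref{lem.cube}. On the other hand (\ref{eq.binary}) and subadditivity give
\[
h_\ell\lesssim(\ell+1)g(2^n)\lesssim2(\ell+1)g_0.
\]
By the choice of $\ell$ there is a least $j<\ell$ with $h_{j+1}\leq(1+\delta)h_j$. Write $h=h_j$ and $\bu=\bu_j$. Then $h\geq h_0\geq\xi\rho(\by)/3$, and $h$ lies between two positive multiples of $d$ depending only on $\gamma$.

Let $U$ be a random fibre of $\bu$. Lemmas \ref{lem.calc}(ii) and \ref{lem.pair} give $\E\,\partial_P(\bu;U)=\partial_P(\bu;\bu)\lesssim\Psi(\bu)$. As $\kappa$ is small, Lemma \ref{lem.cube} and (\ref{eq.tight}) now yield
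\begin{gather*}
(1-2\delta)h\leq\rho(\bu)\leq h,\\
\E\,\partial_{8P}(U;-U)\leq3\delta h,\qquad\E\,\partial_P(\bu;U)\leq(1-\xi+\delta)h.
\end{gather*}
The probability that $R_P(U)>D$ is $O_\gamma(d/D)$, which tends to $0$ as $d$ grows. So some fibre has $R_P(U)\leq D$ and
\[
\partial_P(\bu;U)+M_0\partial_{8P}(U;-U)\leq(1-\xi+5M_0\delta)h.
\]
Apply $\cP(M_0,t_0)$ to this fibre with $\sigma=\partial_{8P}(U;-U)+\sqrt d$. We get a $t_0$-extension $F$ of $8P$ with $R_F(U)\leq M_0\sigma$, and then (\ref{eq.transfer}) gives $R_{3F}(\bu)\leq(1-\xi+6M_0\delta)h$.

Finally, $5F$ is a $(t_0+2)$-extension of $P$ containing $2P+3F$. By Lemma \ref{lem.pair} and (\ref{eq.closed}),
\[
\rho(\bu)\leq R_{3F}(\bu)+\epsilon\leq(1-\xi+7M_0\delta)h<(1-2\delta)h,
\]
which is a contradiction.
\end{proof}

\section{The proof of Theorem \ref{thm.main}}\label{sec.main}

\begin{proof}[Proof of Theorem \ref{thm.main}]
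Take $\gamma=\eta/5$ and $d=\max(d_0,\lceil\log K\rceil)$, where $d_0$ is a large integer depending on $\eta$. Let $X$ be uniform on $A$, so that
\[
\partial_{\{0\}}(X;X)=H(X+X')-H(X)\leq d.
\]
Let $B$ be given by Corollary \ref{cor.start}. Apply Proposition \ref{prop.poly} with $\sigma=2d$, and then Proposition \ref{prop.mod}. We obtain a $t$-extension $P$ of $B$, where $t=O_\eta(\log^\gamma d)$, with $R_P(X)\leq(1+\gamma)d$. By the definition of an extension,
\begin{equation}\label{eq.size}
|d^jP|\leq\exp(O((j+t)^2D))|A|\qquad(j\geq0),
\end{equation}
and by Lemma \ref{lem.calc}(vi) some $x$ has $|A\cap(x+P)|\geq e^{-(1+\gamma)d}|A|$.

If $\log K\geq d_0$ then $(1+\gamma)d\leq(1+\eta)\log K$, and we take $A'=A\cap(x+P)$. Otherwise $d=d_0$, and Ruzsa's covering lemma covers $A$ by $O_\eta(1)$ translates of $2P$; then we take $A'=A$. In both cases $|A'|\geq K^{-(1+\eta)}|A|$, and $A'\subset E+2P$ for a set $E$ of size $O_\eta(1)$.

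Suppose that $A'$ has a dissociated subset of size $m\geq1$. Its $2^m$ subset sums lie in at most $(m+1)^{|E|}$ translates of $2mP$. Taking the least $j$ with $d^j\geq2m$ in (\ref{eq.size}), we get
\[
m\leq\log_2|A|+O_\eta(\log2m)+O(j^2D)+O(t^2D).
\]
If $m\leq d^3$ then $j^2D=O(D)$, and otherwise $j^2D=O(m^{1/2}\log^2m)$. In either case
\[
(1-\eta/2)m\leq\log_2|A|+O_\eta(t^2D).
\]
Since $(1-\eta/2)^{-1}\leq1+\eta$ and $t^2D=O_\eta(d\log^{1+\eta}d)$, this is the required bound.
\end{proof}

\section{The proof of Theorem \ref{thm.lower}}\label{sec.lower}

Our example is a ball in a random lattice. Lovett and Regev \cite{LR} used the same example, and the two results below, to show that convex progressions cannot be replaced by generalised arithmetic progressions in the polynomial Fre{\u\i}man--Ruzsa conjecture. We need a further argument because $\Span(\cL)$ may be far larger than $A$.

For a discrete subgroup $V$ of a Euclidean space, $\det V$ is its covolume in its linear span, with $\det\{0\}=1$.

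\begin{theorem}[Shapira--Weiss \cite{SW}]\label{thm.sw}
There is an absolute $c>0$ such that, for all large $n$, some lattice $\Lambda\subset\R^n$ of determinant $1$ has $\det V\geq(cn)^{k(n-k)/(2n)}$ for every subgroup $V$ of rank $k$, $1\leq k<n$.
\end{theorem}

\begin{theorem}[Regev--Stephens-Davidowitz \cite{RS}]\label{thm.rs}
Suppose that $\Gamma$ is a lattice of rank at most $m$, all of whose subgroups have determinant at least $1$. Then $\Gamma$ has at most $\frac32\exp(100\pi(\log m+2)^2r^2)$ points of norm at most $r$.
\end{theorem}

We shall also use the fact that if $\pi$ is an orthogonal projection and $\pi(V)$ is discrete, then
\begin{equation}\label{eq.det}
\det V\geq\det(V\cap\ker\pi)\det\pi(V).
\end{equation}
Indeed, equality holds for the projection orthogonal to $V\cap\ker\pi$, and $\pi$ maps the image of that projection onto $\pi(V)$ by an injective contraction.

\begin{proof}[Proof of Theorem \ref{thm.lower}]
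Let $n$ be large in terms of $C$, and take $G=\Lambda$ from Theorem \ref{thm.sw}. Its non-zero vectors have norm $\Omega(\sqrt n)$. Put $K=5^n$ and $R=e^25^C$, and let $A$ consist of the points of $\Lambda$ of norm at most $R\sqrt n$. By averaging, some cube of side $R$ contains at least $R^n$ lattice points, so $|A|\geq R^n$. Packing balls gives $\log|A|=O_C(n)$. It also shows that a maximal subset of $A+A$ with mutual distances greater than $R\sqrt n$ has at most $5^n$ elements, whence $|A+A|\leq K|A|$.

Suppose that $\cL=\{x_1,\dots,x_m\}$ has $|A\cap\Span(\cL)|\geq K^{-C}|A|\geq e^{2n}$. We may assume that $m\leq n\log n$. Consider the lattice
\[
\Gamma:=\Big\{\Big(\sigma,\sum_i\sigma_ix_i\Big):\sigma\in\Z^m\Big\}\subset\Z^m\times\Lambda,
\]
and let $\pi$ be the projection onto the second factor. There are at least $e^{2n}$ points of $\Gamma$ which have squared norm at most $m+R^2n\leq2n\log n$ and whose images under $\pi$ are distinct elements of $A$.

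Put $\tau=\log^2n$ and choose a subgroup $V\leq\Gamma$ minimising $\tau^{-\rk V}\det V$. It is primitive, and $\det V\leq\tau^m$. By minimality, every subgroup of rank $k$ in the projection of $\Gamma$ orthogonal to $V$ has determinant at least $\tau^k$. After rescaling, Theorem \ref{thm.rs} shows that our points lie in at most
\[
\exp(O(\tau^{-2}n\log^3n))\leq e^n
\]
cosets of $V$. Hence $\pi(V)$ has at least $e^n$ points of norm at most $2R\sqrt n$. These are $\Omega(\sqrt n)$-separated, so $\rk\pi(V)=\Omega_C(n)$.

Let $V_i$ be the subgroup of $V$ on which $\sigma_1=\dots=\sigma_i=0$. The rank of $\pi(V_i)$ falls by at most one at each step and ends at $0$. So for some $i$ it equals $k:=\min(\rk\pi(V),\lfloor n/2\rfloor)$. Every subgroup of $\Z^m$ has determinant at least $1$. Applying (\ref{eq.det}) to $V_i$ with $\pi$, and to $V$ with the projection onto the first $i$ coordinates, we therefore get
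\[
(cn)^{k/4}\leq\det\pi(V_i)\leq\det V_i\leq\det V\leq\tau^m.
\]
Thus $m=\Omega_C(n\log n/\log\log n)$, which is the stated bound because $\log K=n\log5$.
\end{proof}

\end{document}
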